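\documentclass[runningheads,letterpaper]{llncs}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\PC}{\mathsf{PC}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\PoB}{\mathsf{PoB}}
\newcommand{\PoM}{\mathsf{PoM}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\step}[1]{\par\medskip\noindent\underline{#1}:~}

\title{The Boundary of Hardness in\\ Malicious Bayesian Congestion Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Gairing proved that the existence of a pure Bayesian Nash equilibrium is
NP-complete to decide for malicious Bayesian congestion games with singleton
strategies and linear latency functions. His reduction uses four strategies
per player and three players per resource. We determine the optimal constants
in both versions of his theorem. We then show that the problem is NP-complete
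even for \emph{symmetric} games with a common type probability $p$. Unless
$\mathrm P=\mathrm{NP}$, this refutes his conjecture that such games admit a
polynomial-time algorithm. For fixed $p$, the symmetric problem is solvable in
polynomial time if $p\le\frac13$ or $p\ge\frac12$. For every other $p$ it is
solvable in quasi-polynomial time but, under the Exponential Time Hypothesis,
not in polynomial time.

Finally, we consider affine latency functions, a common type probability and
$\Delta$ malicious players in expectation. We show that the Price of Byzantine
Anarchy is exactly $\Delta+2+\frac1{\Delta+2}$, which confirms a second
conjecture of Gairing.
\end{abstract}

\section{Introduction}

\textbf{Motivation and Framework.}
Selfish users of congested resources can always settle into a pure Nash
equilibrium \cite{Ros73}. This changes when some users want to cause delay: an
attacker seeks out the very users who try to avoid her. The \emph{malicious
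Bayesian congestion games} of Gairing \cite{Gai08} model this situation when
the identity of the attackers is unknown. Every player is malicious with some
probability, her \emph{type probability}, and selfish otherwise.

The main result of \cite{Gai08} is that deciding whether such a game has a pure
Bayesian Nash equilibrium is NP-complete for singleton strategies and linear
latency functions. It has two versions. In (a) all players have the same type
probability, and in (b) only one player can be malicious. Both hold with at
most four strategies per player and at most three players per resource. The
paper leaves three concrete problems open. It asks whether these constants can
be reduced. It conjectures that version (a) is polynomial for symmetric games.
It also conjectures that, for a common type probability, the Price of Byzantine
Anarchy is $\Delta+O(1)$, where $\Delta$ is the expected number of malicious
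players.

\head{Contribution.}
We resolve all three problems. Suppose that there are at most $k$ strategies
per player and at most $d$ players per resource. We show that version (a) is
NP-complete for $(k,d)=(2,3)$ and for $(k,d)=(3,2)$, and that version (b) is
NP-complete for $(2,3)$. Every case whose hardness does not follow from these
is polynomial (Theorem~\ref{t:kd}).

Our main result is that version (a) is NP-complete even if every player may use
every resource (Theorem~\ref{t:sym}). Here the type probability $p$ belongs to
the input. This is necessary unless all of NP has quasi-polynomial algorithms,
because we give such an algorithm for each fixed $p$. Under the Exponential
Time Hypothesis, the problem for a fixed $p$ is polynomial if and only if
$p\notin(\frac13,\frac12)$ (Theorems~\ref{t:sym} and~\ref{t:alg}).

Lastly, we determine the exact Price of Byzantine Anarchy, and hence the exact
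Price of Malice, for affine latency functions and a common type probability
(Theorem~\ref{t:pob}). The bounds in \cite{Gai08} on the former are $\Delta+2$
and $\Delta+\frac12(3+\sqrt{5+4\Delta})$.

\head{Related Work.}
The closest work is \cite{Gai08}, and we know of no later improvement of its
results. For symmetric games it characterizes existence when all latency
functions are identical. We reuse two of its devices in one of the reductions
for Theorem~\ref{t:kd}: a malicious agent who chases a selfish one, and a tree
of resources with geometrically growing slopes. The lower bound in
Theorem~\ref{t:pob} is the limit of an example from the same paper. Our upper
bound follows the method of Christodoulou and Koutsoupias \cite{CK05}, who
obtained the value $\frac52$ for games without malice.

Hoefer and Skopalik \cite{HS08} study singleton games with altruists and
egoists. There, existence is NP-hard in general and polynomial for symmetric
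games. Their algorithm, which builds on Ieong et al.~\cite{IMNSS05}, guesses
cost thresholds and runs a dynamic program over the resources. Our algorithms
for symmetric games start from this idea. It is not sufficient in our setting,
since the selfish and malicious agents must also be paired into players.
Grouping the vertices of a sparse instance with the help of a coloring, as we
do in Lemma~\ref{l:table}, is familiar from other lower bounds under the
Exponential Time Hypothesis; see Cygan et al.~\cite{CFG17}.

The Price of Malice is due to Moscibroda et al.~\cite{MSW06}. Other models of
malice in congestion games appear in \cite{BKP09,KV07,Rot08}.

\section{Model}

\textbf{Instance.}
We use the model of \cite{Gai08}. There are $n\ge2$ players and a set $E$ of
$r$ resources. Player $u$ has a strategy set $S_u\subseteq2^E$ and a type
probability $p_u$. We write $q_u=1-p_u$, and $p,q$ if these numbers do not
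depend on $u$. Resource $e$ has the \emph{affine} latency function
$f_e(x)=a_ex+b_e$ with $a_e,b_e\ge0$. It is \emph{linear} if $b_e=0$, and $a_e$
is its \emph{slope}. In computational statements, players and resources are
listed explicitly, and all numbers are rational and written in binary.

\head{Costs and Equilibria.}
Player $u$ is represented by a selfish agent $u^s$ and a malicious agent $u^m$.
A pure profile $\sigma$ gives each of them a strategy from $S_u$. With
$\Delta=\sum_up_u$, the private and social costs are
\[
 \PC_u=\sum_{e\in\sigma(u^s)}f_e\Bigl(1+\sum_{v\ne u}
 \bigl(q_v[e\in\sigma(v^s)]+p_v[e\in\sigma(v^m)]\bigr)\Bigr),
 \qquad \SC=\frac{\sum_uq_u\PC_u}{n-\Delta}.
\]
For mixed profiles we take expectations. In a \emph{Bayesian Nash equilibrium},
no $u^s$ can lower $\PC_u$ and no $u^m$ can raise $\SC$ by deviating alone.

\head{Price of Malice.}
Let $\OPT$ be the least social cost when all $p_u$ are replaced by $0$. For a
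class of games, the \emph{Price of Byzantine Anarchy} $\PoB(\Delta)$ is the
supremum of $\SC/\OPT$ over all mixed Bayesian Nash equilibria of its games
with the given $\Delta$. The \emph{Price of Malice} is
$\PoM(\Delta)=\PoB(\Delta)/\PoB(0)$.

\section{Existence and Complexity of Pure Equilibria}

In this section all strategies are single resources, all latency functions are
linear, and \emph{equilibrium} means pure Bayesian Nash equilibrium. The
\emph{gain} of $u^m$ on $e$ is $a_e\sum_{v\ne u}q_v[\sigma(v^s)=e]$. If
$p_u>0$, then $u^m$ is satisfied exactly when she uses a resource of maximum
gain. If $p_u=0$, then $u^m$ is irrelevant, and we identify $u$ with $u^s$.

A \emph{formula} will be a CNF formula in which every clause has two or three
distinct variables and every variable occurs at most three times.
Satisfiability of formulas is NP-complete \cite{Tov84}. After eliminating pure
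literals, we may assume that every literal occurs once or twice. Let $m$ be the
total number of occurrences. The reduction of \cite{Tov84} from 3-SAT has
linear size. So, by the sparsification lemma \cite{IPZ01}, the Exponential Time
Hypothesis (ETH) implies that, for some $\varepsilon>0$, satisfiability of
formulas cannot be decided in time $O(2^{\varepsilon m})$.

\subsection{Few Strategies and Few Players per Resource}

In a \emph{$(k,d)$-game}, every player has at most $k$ strategies and every
resource is available to at most $d$ players. We allow $k$ and $d$ to be
infinite.

\begin{theorem}\label{t:kd}
Consider the problem of deciding whether a $(k,d)$-game has an equilibrium.
\begin{enumerate}
\item[(a)] Let all players have the same fixed type probability $0<p<1$. The
problem is NP-complete if $\min\{k,d\}\ge2$ and $\max\{k,d\}\ge3$, and it is in
P otherwise.
\item[(b)] Let one player have the fixed type probability $0<p\le1$, and all
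others $0$. The problem is NP-complete if $k\ge2$ and $d\ge3$, and it is in P
otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
A profile can be checked in polynomial time, so the problem is in NP. If $k=1$
or $d=1$, an equilibrium always exists. If $k=d=2$, join two players whenever
they have a common resource. This graph consists of paths and cycles. Each
player has at most four pure strategies, and her satisfaction depends only on
herself and her neighbors. Dynamic programming along each component therefore
decides existence. Three reductions and one algorithm remain.

\step{Part (a), hardness for $(3,2)$}
Number the clauses of a formula $1,2,\dots$. Create a resource $g_\lambda$ of
slope $1$ for each literal $\lambda$, and a resource $h_o$ for each occurrence
$o$. A \emph{variable player} chooses between $g_\lambda$ and
$g_{\bar\lambda}$. A \emph{clause player} chooses among the $h_o$ of her
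clause. The \emph{guard} of $\lambda$ chooses among $g_\lambda$ and the $h_o$
for the occurrences $o$ of $\lambda$. Among these $h_o$, the one with the
largest clause number is her \emph{home}. For $o$ in clause $i$, the slope of
$h_o$ is $10^{-i}/(1+q)$ if $h_o$ is a home, and $10^{-i}$ otherwise.

A guard with her home in clause $i$ pays at most $2\cdot10^{-i}$ there, which is
less than the slope of any of her other resources. So the home is strictly
dominant for her selfish agent.

Given an equilibrium, call $\lambda$ true if the selfish agent of the variable
player uses $g_\lambda$. The malicious agent of the guard of $\lambda$ then also
uses $g_\lambda$, and the variable player pays $1+p$. As she does not move, the
malicious agent of the guard of $\bar\lambda$ must be on $g_{\bar\lambda}$. Her
gain there is zero, so no selfish agent of a clause player uses an occurrence
of $\bar\lambda$. Hence each clause contains a true literal.

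Conversely, take a satisfying assignment. Put each guard's selfish agent at
home and her malicious agent on her $g_\lambda$. Put the selfish agents of the
variable and clause players on true literals and true occurrences. All guards
are then satisfied. Both resources of a variable player cost her $1+p$, and all
resources of the player of clause $i$ cost her $10^{-i}$. The remaining
malicious agents affect only the costs of guards, so we can give them any best
replies.

\step{Part (a), hardness for $(2,3)$}
A \emph{conflict} is a pair of occurrences of opposite literals. Occurrence $o$
lies in $k_o\in\{1,2\}$ conflicts. Let $\xi=pq/4$. Create a resource $g_o$ of
slope $1/(1+k_op)$ for each occurrence $o$, and a resource $z_\gamma$ of slope
$(1-\xi)/(1+(|\gamma|-1)p)$ for each clause $\gamma$. For $o$ in $\gamma$, player
$u_o$ chooses between $g_o$ and $z_\gamma$. For each conflict $\{o,o'\}$, create
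resources $h_{oo'},h_{o'o}$ of slope $\frac1{10}$ and a \emph{conflict player}
who chooses between them. For each $h_{oo'}$, a \emph{guard of $o$} chooses
between $h_{oo'}$ and $g_o$. The resource $h_{oo'}$ is strictly dominant for
her selfish agent.

Consider an equilibrium and a clause $\gamma$. If $u_o^s$ uses $g_o$, then the
malicious agents of all guards of $o$ join her, and she pays $1$. This cannot
hold for all $o$ in $\gamma$, since $z_\gamma$ would then cost at most $1-\xi$.
So some $u_o^s$ uses $z_\gamma$; \emph{select} this $o$. The malicious agents of
the other players of $\gamma$ have positive gain only on $z_\gamma$. Thus $u_o$
pays at least $1-\xi>1-p/3$. If the malicious agent of a guard of $o$ were
missing from $g_o$, then $g_o$ would cost $u_o$ at most $1-p/(1+k_op)<1-p/3$.
Hence all these agents are on $g_o$, with zero gain, and no selfish agent of a
conflict player uses a resource $h_{oo'}$. It follows that no two selected
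occurrences are in conflict, so the formula is satisfiable.

Conversely, select one true occurrence in each clause under a satisfying
assignment. Put $u_o^s$ on $z_\gamma$ if $o$ is selected and on $g_o$ otherwise,
and put every $u_o^m$ on $z_\gamma$. Put each guard's selfish agent on her
$h_{oo'}$ and her malicious agent on her $g_o$. The selfish agent of a conflict
player takes the $h_{oo'}$ with $o$ false, and her malicious agent takes a best
reply. The guards and all malicious agents are satisfied, and the conflict
players are indifferent. A selected $u_o$ pays $1-\xi$ and would pay $1$ on
$g_o$. Any other $u_o$ pays $1$ and would pay at least $(1-q/4)(1+q/3)\ge1$ on
$z_\gamma$.

\step{Part (b), hardness for $(2,3)$}
Create a resource $g_\lambda$ of slope $1$ for each literal, a resource
$h_\lambda=h_{\bar\lambda}$ of slope $\frac12$ for each variable, and a resource
$z_\gamma$ of slope $2/(|\gamma|-1)$ for each clause. The \emph{literal player}
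of $\lambda$ chooses between $g_\lambda$ and $h_\lambda$. For each occurrence of
$\lambda$ in $\gamma$, an \emph{occurrence player} chooses between $g_\lambda$
and $z_\gamma$.

Add a rooted tree of resources with one leaf per variable, all at the same
depth. The root has one child, and every node has at most two. The leaves have
slope $\frac12$, and a parent has half the slope of its children. Each edge is
a player who chooses between its ends. For each variable, a \emph{monitor}
chooses between its leaf and its $h_\lambda$. Let $\alpha$ be the slope of the
root. Add resources $e$ of slope $4\alpha/(2+p)$ and $e'$ of slope $\alpha/2$.
Player $u$ chooses between the root and $e$, player $v$ chooses between $e$ and
$e'$, and a last player can use only $e'$. Only $v$ can be malicious.

In an equilibrium, $v^s$ uses $e'$, and $v^m$ uses $e$ if and only if $u$ does.
If $u$ used $e$, she would pay $4\alpha(1+p)/(2+p)>2\alpha$ and prefer the root.
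So she uses the root, and she is alone there because $e$ would cost her less
than $2\alpha$. By induction down the tree, each edge player uses her lower
end, pays at most twice the slope of her upper end, and is therefore alone.
Thus each monitor uses $h_\lambda$ and pays at most $1$. For each variable, at
least one literal player therefore uses her $g_\lambda$. Declare one such
literal false. Its player is alone on $g_\lambda$, as $h_\lambda$ would cost at
most $\frac32$. If all literals of a clause $\gamma$ were false, all its
occurrence players would pay more than $2$ on $z_\gamma$, and each could move
and pay $2$. So the assignment is satisfying.

Conversely, take a satisfying assignment. Put $u$ on the root, both agents of
$v$ on $e'$, the edge players on their lower ends, and the monitors on their
$h_\lambda$. The player of a true literal takes $h_\lambda$, and that of a false
literal takes $g_\lambda$. In each clause, put one occurrence player of a true
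literal on her $g_\lambda$, and the rest on $z_\gamma$. Now let the occurrence
players make improving moves until none is left; this terminates by
\cite{Ros73}. Throughout, they all pay at most $2$. Hence no move puts all
players of a clause on $z_\gamma$, and none enters the $g_\lambda$ of a false
literal. All other players are satisfied at the start and remain so.

\step{Part (b), algorithm for $d=2$}
Let $v$ be the player with $p_v>0$. Try all positions of $v^s$ and $v^m$, and
guess whether other players use these two resources. This fixes the cost of
$v^s$ and the gain of $v^m$. Whether one of them wants to move to a further
resource depends only on whether that resource is used by its second player.
We are left with an ordinary congestion game among the other players, in which
$e$ costs $l_e$ if used by one of them and $l'_e\ge l_e$ if used by two. Call
$e$ \emph{private} if only one of them can use it, and then put $l'_e=l_e$. We
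seek a Nash equilibrium in which certain private resources are
\emph{required} and certain others are \emph{forbidden}.

Force each required resource on its player. Whenever $u$ is forced to use $e$
and has a resource $g$ with $l_g<l_e$, reject if $l'_g<l_e$, and otherwise force
the other player of $g$ to use $g$. Reject if a player is forced to use two
resources or a forbidden one. All these deductions are necessary. When they
end, every forced player is alone and satisfied, whatever the others do. No
unforced player has access to a resource used by a forced one. Delete the
forced players, and update the set of private resources and the values $l'_e$.

For each remaining player let $t_u=\min_{e\in S_u}l'_e$. In a Nash equilibrium,
$u$ pays at most $t_u$. Conversely, take a profile that avoids the forbidden
resources and in which every $u$ pays at most $t_u$. An improving move can only
enter an unused resource that is not private. Such a move preserves both
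properties and raises nobody's cost, so improving moves lead to a Nash
equilibrium of the desired kind. Finding such a profile is a bipartite matching
problem. Join $u$ to those $e\in S_u$ that are not forbidden and have
$l_e\le t_u$. Give $e$ capacity two if it has two players and $l'_e\le t_u$ for
both, and capacity one otherwise.
\qed
\end{proof}

\subsection{Hardness for Symmetric Games}

We call a game \emph{symmetric} if every player can use every resource and all
players have the same type probability $0<p<1$.

\begin{theorem}\label{t:sym}
\begin{enumerate}
\item[(a)] Deciding whether a symmetric game has an equilibrium is NP-complete.
\item[(b)] Under ETH, for every fixed rational $p\in(\frac13,\frac12)$, this
problem has no polynomial-time algorithm.
\end{enumerate}
\end{theorem}

We first describe equilibria in terms of loads. A resource of slope zero gives
a trivial equilibrium, so let all slopes be positive. Let $x_e$ and $y_e$ be the
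numbers of selfish and malicious agents on $e$. Call $e$ \emph{used} if
$x_e>0$. Put $M=\max_ea_ex_e$ and $T=\{e:a_ex_e=M\}$, and define
\[
 c_e=a_e(qx_e+py_e+p),\quad c'_e=a_e(qx_e+py_e+q),\quad
 c''_e=a_e(qx_e+py_e+1).
\]
Suppose that $u^s$ is on $e$ and $u^m$ is on $g\ne e$. Then $u$ pays $c_e$. She
would pay $c'_g$ on $g$, and $c''_h$ on any third resource $h$. In every
equilibrium, all private costs are at most $\min_hc''_h$. For $p\le\frac12$, let
$I_e=[c_e,c'_e]$ and
\begin{equation}\label{e:phi}
 \Phi(e)=\sum_{g\ne e:\ I_g\cap I_e\ne\emptyset}y_g
        +\sum_{g:\ c_g>c'_e}(y_g-x_g),
\end{equation}
where $g$ ranges over the used resources.

\begin{lemma}\label{l:loads}
Let $x,y$ be nonnegative integer vectors, each with sum $n$, such that
$|T|\ge2$. They are the loads of an equilibrium if and only if
\begin{enumerate}
\item[(i)] $y_e=0$ for all $e\notin T$;
\item[(ii)] $C:=\max\{c_e:e\text{ used}\}$ satisfies $C\le c''_h$ for all $h$;
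\item[(iii)] the agents can be paired so that each selfish agent, say on $e$,
gets a malicious agent on some $g\ne e$ with $c_e\le c'_g$.
\end{enumerate}
Condition (i) implies $C>M$. Together with (ii) it implies
$x_e=\lfloor M/a_e\rfloor$ for all $e$. If $p\le\frac12$ and (i) holds, then the
second sum in \eqref{e:phi} is nonnegative, and (iii) is equivalent to
\begin{equation}\label{e:hall}
 x_e\le\Phi(e)\qquad\text{for all }e\in T.
\end{equation}
\end{lemma}

\begin{proof}
As $|T|\ge2$, the best replies of $u^m$ form the set
$T\setminus\{\sigma(u^s)\}$. The characterization follows from the costs listed
above and from $c_e,c'_e\le c''_e$.

Assume (i). For $e\in T$ we have $c_e=M+pa_e(y_e+1-x_e)$, and for a used
$e\notin T$ we have $c_e\le a_ex_e<M$. So a used resource has $c_e>M$ if and only
if $y_e\ge x_e$. Since $\sum_e(y_e-x_e)=0$, this gives $C>M$ and
\begin{equation}\label{e:upper}
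 \sum_{g\text{ used}:\ c_g\ge\theta}(y_g-x_g)\ge0\qquad\text{for every }\theta.
\end{equation}
Indeed, if $\theta>M$ then all terms are nonnegative, and otherwise all omitted
terms are negative. If $a_h(x_h+1)\le M$, then $h\notin T$ and $c''_h\le M<C$. So
(ii) gives $x_h=\lfloor M/a_h\rfloor$.

For the last claim we apply Hall's theorem. It suffices to consider all selfish
agents on a set $S$ of used resources. Let $e\in S$ minimize $c_e$. Their
possible mates include the malicious agents on all $g\ne e$ with $c'_g\ge c_e$.
If $y_e=0$, or if some $h\in S\setminus\{e\}$ has $c_h\le c'_e$, then they include
those on $e$ as well, and Hall's condition follows from \eqref{e:upper} with
$\theta=c_e$. Otherwise $e\in T$ and there are no further possible mates. The
largest such set is $S=\{e\}\cup\{g\text{ used}:c_g>c'_e\}$, and its Hall
condition is $x_e\le\Phi(e)$.
\qed
\end{proof}

We will use \eqref{e:hall} to express systems of linear inequalities. The
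reduction passes through two numerical problems. It has as parameters an
integer $D\ge1$ and a rational $0<\eta<1$, and we put
\[
 p=\frac1{2+\eta},\qquad \kappa=(1-\eta)^{-2}.
\]
Thus $q=(1+\eta)p$ and $\kappa>1+\eta$.

A \emph{table} has rows $j=1,\dots,L$ and columns $t=1,\dots,L'$. It is given by
positive integers $A_j$ and nonnegative integers $R_j,B_t,u_{jt}$ with
$\sum_jA_jR_j=\sum_tB_t$. A \emph{solution} is an integer matrix $(z_{jt})$ with
\[
 0\le z_{jt}\le u_{jt},\qquad \sum_tz_{jt}=R_j,\qquad \sum_jA_jz_{jt}=B_t.
\]

\begin{lemma}\label{l:table}
Let $Z=3^{6D^3}$. For each formula one can construct a table that has a solution
if and only if the formula is satisfiable. It has $L'\le L=\lceil m/D\rceil+Z+2$
and $A_{j+1}\ge\kappa^6A_j$, and its last row has $R_L=0$ and all $u_{Lt}=0$. Its
numbers are bounded by a fixed polynomial in $m$, $Z$ and $\kappa^L$.
\end{lemma}

\begin{proof}
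Call the variables and clauses \emph{nodes}. There are at most $m$ nodes, and
each occurrence belongs to two of them. A set of occurrences of a clause is
\emph{admissible} if it is nonempty. A set of occurrences of a variable is
admissible if it contains all positive or all negative ones. The formula is
satisfiable if and only if the nodes can choose admissible sets so that each
occurrence is chosen exactly once. In one direction, let the variables choose
the false occurrences and the clauses the true ones. In the other, let each
variable falsify a literal all of whose occurrences it has chosen.

Split the nodes into at most $\lceil m/D\rceil$ \emph{blocks} of size at most
$D$. The columns are these blocks and one \emph{spare column}. Split the
occurrences into $\lceil m/D\rceil$ \emph{occurrence rows} of size at most $D$,
and give the occurrences in each row distinct indices $i(o)\in\{0,\dots,D-1\}$.
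An occurrence row meets at most $2D$ blocks, and a block meets at most $3D$ such
rows. So we can greedily assign colors $\chi(j)\in\{0,\dots,6D^2-1\}$ such that
rows meeting a common block have different colors.

Let $H=3^D$. Consider a vector $(z_j)$ with entries in $\{0,\dots,H-1\}$, indexed
by the occurrence rows that meet a given block. It is determined by its
\emph{code} $\sum_jz_jH^{\chi(j)}<Z$. A choice of admissible sets by the nodes of
the block yields such a vector: $z_j$ is the sum of $3^{i(o)}$ over the chosen
occurrences in row $j$, with multiplicity. Call the resulting codes
\emph{valid} for the block.

Besides the occurrence rows, take a first row, a \emph{selector row} for each
$\zeta\in\{0,\dots,Z-1\}$, and the empty last row. Put $A_1=Q=4Z^2$. For $j>1$,
let $A_j$ be the least integer that is at least $\kappa^6A_{j-1}$ and has the
following residue modulo $Q$: $H^{\chi(j)}$ for an occurrence row, $2Z-\zeta$ for
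selector row $\zeta$, and $0$ for the last row. Then $A_L\le LQ\kappa^{6L}$. Put
$Y=H\sum_jA_j$.

An occurrence row has $R_j=\sum_o3^{i(o)}$, summed over its occurrences. The
first row and the selector rows have $R_j=L'Y$. A block has $B_t=2Z+QY$. Its
capacities $u_{jt}$ are $Y$ in the first row, $H-1$ in the occurrence rows that
it meets, and $1$ in the selector rows of its valid codes. The spare column has
capacity $R_j$ in the first row and in the selector rows. All other capacities
are zero. The target of the spare column is determined by
$\sum_jA_jR_j=\sum_tB_t$, and it is nonnegative.

In a solution, the equation of a block gives
\[
 \text{code}+\sum_{\zeta\text{ selected}}(2Z-\zeta)\equiv2Z\pmod Q.
\]
Both sides lie in $[0,Q)$, so they are equal. The code is less than $Z$, and
each term of the sum exceeds $Z$. Hence exactly one $\zeta$ is selected, and it
equals the code. So the entries in the occurrence rows come from admissible
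sets. Each occurrence is chosen at most twice. By uniqueness of base-3
expansions, the row equations say that it is chosen exactly once.

Conversely, such admissible sets define the occurrence and selector entries of
each block. Their contribution to its equation lies in $[2Z,Y]$ and is
congruent to $2Z$. So an entry from $[0,Y]$ in the first row completes the
equation. Use the spare column to complete the first row and the selector rows.
Its own equation follows from all the others.
\qed
\end{proof}

Next we replace equations by nested inequalities. Put $V=\sum_tB_t$,
$K=\sum_jR_j$ and $P=L'V+\lceil L'/\eta\rceil$. For each cell $(j,t)$ create
$u_{jt}$ \emph{ordinary items} of weight $A_j(P+t)$. Add any number of further
items, called \emph{anchors}. They have weight $A_LP$ and belong to row $L$, but
to no column. For a set of items, consider the inequalities
\begin{align}
 \text{its weight in rows }1,\dots,j&\le(P+L')\sum_{i\le j}A_iR_i
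   &&(1\le j\le L),\label{e:row}\\
 \text{its weight in columns }1,\dots,t&\le\sum_{i\le t}(P+i)B_i
   &&(1\le t\le L').\label{e:col}
\end{align}

\begin{lemma}\label{l:items}
The table has a solution if and only if some set of exactly $K$ items satisfies
\eqref{e:row} and \eqref{e:col}.
\end{lemma}

\begin{proof}
Given a solution, take $z_{jt}$ items from each cell. For the converse we use a
consequence of summation by parts. If all prefix sums of $(\beta_i)$ are
nonpositive, $0<\alpha_1<\alpha_2<\cdots$, and $\sum_i\beta_i/\alpha_i=0$, then
all $\beta_i$ vanish.

Suppose that the set has $n_j$ items in row $j$. As $P>L'V$, inequality
\eqref{e:row} and integrality give $\sum_{i\le j}A_i(n_i-R_i)\le0$. Also
$\sum_j(n_j-R_j)=0$. Hence $n_j=R_j$ for all $j$, and in particular the set
contains no anchor. Let it have $z_{jt}$ items in cell $(j,t)$, and put
$B'_t=\sum_jA_jz_{jt}$. Then $\sum_t(B'_t-B_t)=0$, and \eqref{e:col} says that
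$\sum_{i\le t}(P+i)(B'_i-B_i)\le0$. Hence $B'_t=B_t$ for all $t$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{t:sym}]
We turn each item into a resource. The selfish loads of an equilibrium will be
forced. The malicious loads will be forced as well, except that $K$ of the items
receive one malicious agent fewer than their maximum. Condition \eqref{e:hall}
will hold exactly if these $K$ items satisfy \eqref{e:row} and \eqref{e:col}.

\step{Weights}
Let $W_0$ be the total weight of the ordinary items. Define
\[
 \omega_j=\lceil\kappa^3A_jP\rceil,\qquad
 \Theta_1=\lceil\kappa^2\omega_L+16W_0/\eta\rceil,\qquad
 \Theta_{i+1}=\lceil\kappa^2\Theta_i\rceil.
\]
The items of row $j$ have weights in $[A_jP,\kappa A_jP]$, and
$\omega_j\le\kappa^4A_jP$. Thus in the sequence
\begin{equation}\label{e:order}
 \text{row }1,\ \omega_1,\ \text{row }2,\ \omega_2,\ \dots,\ \text{row }L,\
 \omega_L,\ \Theta_1,\ \dots,\ \Theta_{2L'}
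\end{equation}
the weights grow by a factor of at least $\kappa^2$ at each step.

The \emph{main resources} are the following.
\begin{itemize}
\item All items, with $K+20\Theta_{2L'}$ anchors.
\item For each item, two \emph{pads} of the same weight as the item.
\item For each inequality, a \emph{checker} and its \emph{partner}. Both have
weight $\omega_j$ for the $j$th inequality in \eqref{e:row}, and weight
$\Theta_{2t}$ for the $t$th inequality in \eqref{e:col}.
\end{itemize}
Let $\Omega$ be their total weight, and note that $\Omega>K$. Put
$N=\lceil100\,\Omega/(\eta(1-\eta))\rceil$ and $U=N^3$.

\step{The game}
A main resource $e$ of weight $w$ gets an integer \emph{size} $X_e$ and the slope
$1/X_e$. An anchor has size $Uw$. An ordinary item in column $t$ has size
$Uw+\lceil Nw/\Theta_{2t-1}\rceil$. Pads and partners have size $Uw-1$. The size of
a checker is specified below, and it will satisfy
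\begin{equation}\label{e:range}
 X_e\equiv-1\pmod N,\qquad Uw-1\le X_e\le(1+\eta/4)Uw.
\end{equation}
Write $X_e/N=s_e+\varphi_e$ with $s_e$ an integer and $0\le\varphi_e<1$. An item
has $s_e=N^2w$ and $\varphi_e\le\eta/2$. Every other main resource has
$\varphi_e=1-1/N>\eta$. Always $X_e\le2Uw$ and $s_e\ge2$. Summing over the main
resources, put
\[
 W=\sum_eX_e,\qquad \bar y_e=X_e+s_e-1,\qquad n=\sum_e\bar y_e-K.
\]
Then $W<n\le(1+1/N)W$, and the number of anchors ensures that $X_e\le W/10$ for
all $e$. The game has $n$ players. Besides the main resources, it has $n-W$
\emph{fillers} of slope $(1+p/N)/(1+q)$, which lies strictly between $\frac12$
and $1$.

\step{The loads of an equilibrium}
In any profile, the sum of $X_hc''_h$ over the main resources is at most $n$ plus
their number, and so at most $2W$. Hence all costs in an equilibrium are at most
$2$. If $T=\{e\}$, then every player whose selfish agent is not on $e$ has her
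malicious agent on $e$. A selfish agent on $e$ then pays at least
$a_e(qx_e+p(n-x_e))\ge a_epn>10/3$. Therefore $|T|\ge2$, and
Lemma~\ref{l:loads} applies.

The vector $(\lfloor M/a_e\rfloor)_e$ is monotone in $M$ and has sum $n$ at $M=1$.
So $x_e=X_e$ on the main resources and $x_e=1$ on the fillers. Thus $M=1$, and $T$
is the set of main resources. For $e\in T$ write $y_e=\bar y_e-\delta_e$, and let
$C_0=1+p/N$. Then
\[
 c_e=C_0-p\,\frac{\varphi_e+\delta_e}{X_e},\qquad
 c'_e=c_e+\frac{p\eta}{X_e},\qquad c''_e=c_e+\frac{p(1+\eta)}{X_e}.
\]
A filler has $c''=C_0$, so (ii) gives $\delta_e\ge0$ for all $e\in T$. Since
$\sum_e\delta_e=K$, some anchor has $\delta_e=0$, and thus $C=C_0$. Now (ii) says
that $\varphi_e+\delta_e\le1+\eta$. Consequently $\delta_e=1$ for exactly $K$ items,
which we call \emph{lowered}, and $\delta_e=0$ for all other main resources.

Conversely, every choice of $K$ lowered items gives loads that satisfy (i) and
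(ii). So an equilibrium exists if and only if some choice satisfies
\eqref{e:hall}. Fillers have $y=0$ and $c<1$, so they contribute nothing to
$\Phi(e)$ for $e\in T$. All other terms of $\Phi(e)$ are nonnegative, because
$y_g\ge X_g$ on $T$.

\step{The intervals}
The decreasing map $c\mapsto(C_0-c)/p$ takes $I_e$ to
\[
 J_e=\Bigl[\frac{\varphi_e+\delta_e-\eta}{X_e},\
           \frac{\varphi_e+\delta_e}{X_e}\Bigr].
\]
A main resource $g\ne e$ contributes $y_g$ to $\Phi(e)$ if $J_g$ meets $J_e$. It
contributes $s_g-1-\delta_g$ if $J_g$ lies to the left of $J_e$, and nothing if
$J_g$ lies to the right. Call a number \emph{near $w$} if it is strictly between
$1/(\kappa Uw)$ and $\kappa/(Uw)$. If $w'\ge\kappa^2w$, then all numbers near $w'$
lie to the left of all numbers near $w$. Substituting the sizes gives the
following for a resource $e$ of weight $w$.
\begin{itemize}
\item For a pad, partner or checker, the left end of $Uw\cdot J_e$ lies in
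$((1-\eta)^2,1-\eta]$ and the right end lies in $[1-\eta/2,1]$. This uses only
\eqref{e:range} and $1/N\le\eta(1-\eta)/4$.
\item For a lowered item, these ends lie in $[1-\eta,1-\eta/2]$ and
$[1,1+\eta/2]$, since $Uw\le X_e\le(1+\varphi_e)Uw$.
\item For an item that is not lowered, $J_e$ contains $0$. Its right end is $0$
for an anchor. For an ordinary item in column $t$, the right end is within a
factor $1+\eta$ of $1/(U\Theta_{2t-1})$, and hence near $\Theta_{2t-1}$.
\end{itemize}
In the first two cases, $J_e$ consists of numbers near $w$ and contains
$(1-\eta/2)/(Uw)$.

It follows that \eqref{e:hall} holds for every pad, because its interval meets
that of its twin. It holds for a lowered item because of its two pads, and for a
partner because of its checker. An item that is not lowered meets another anchor
that is not lowered, and anchors are the largest items. So \eqref{e:hall} can
fail only at a checker.

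By \eqref{e:order}, the intervals lie as follows relative to that of a checker
$e$. Its partner meets it. An item that is not lowered meets it if $e$ is the
checker of a column $t$ and the item is in one of the columns $1,\dots,t$;
otherwise the item lies to its left. Every other main resource lies to its left
if it is heavier than $e$, and to its right if it is lighter. None of this
depends on the choice of sizes within \eqref{e:range}.

\step{The checkers}
Let $\Phi_0(e)$ be the value that these rules give for $\Phi(e)$ if no item is
lowered. Write the inequality of checker $e$, for the set of lowered items, as
$F_e\le G_e$. Both sides are integers.

If $e$ checks row $j$, then lowering an item of weight $w$ reduces $\Phi(e)$ by
$N^2w-1$ if the item is in rows $1,\dots,j$, and by $1$ otherwise. If $e$ checks
column $t$, then lowering an item $g$ of weight $w$ reduces $\Phi(e)$ by
$N^3w+N\varphi_g+N^2w-1$ if $g$ is in columns $1,\dots,t$, and by $N^2w-1$
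otherwise. Put $\nu_e=N^2$ for row checkers and $\nu_e=N^3$ for column checkers.
Since $K\le N^2/4$ and $KN+N^2\Omega\le N^3/4$, we get
\begin{equation}\label{e:loss}
 |\Phi_0(e)-\Phi(e)-\nu_eF_e|\le\nu_e/4.
\end{equation}

We now fix the sizes of the checkers in order of decreasing weight. This is
possible because $\Phi_0(e)$ involves only those checkers that are heavier than
$e$. Let $w$ be the weight of $e$. Let $X'_e$ be the largest integer that is
congruent to $-1$ modulo $N$ and at most $\Phi_0(e)-\nu_e(G_e+\frac14)$, and put
$X_e=\max\{Uw-1,X'_e\}$.

To verify \eqref{e:range}, note that $\Phi_0(e)$ is at most the sum of three
quantities. The first is the size $Uw-1$ of the partner. The second is the total
size of the items that meet $e$. It is zero for a row checker, and at most
$2UW_0\le\eta Uw/8$ for a column checker. The third is the sum of $s_g$ over all
contributing resources, which is at most $2U\Omega/N\le\eta U/50$. So
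\eqref{e:range} holds.

If $F_e\le G_e$, then \eqref{e:loss} gives $\Phi(e)\ge X'_e$, and the partner alone
gives $\Phi(e)\ge Uw-1$. If $F_e\ge G_e+1$, then
$\Phi(e)\le\Phi_0(e)-\nu_e(G_e+\frac34)<X'_e$, because $\nu_e/2\ge N$. So
\eqref{e:hall} holds at $e$ exactly if $F_e\le G_e$. By Lemmas~\ref{l:table}
and~\ref{l:items}, the game has an equilibrium if and only if the formula is
satisfiable.

\step{Running time}
The numbers of players and resources, and all sizes, are bounded by a polynomial
in $m$, $Z$, $1/\eta$ and $\kappa^L$ that does not depend on $D$ or $\eta$. The
construction takes time polynomial in these quantities and in the encoding
length of $\eta$.

For (a), take $D=1$ and $\eta=1/m$. Then $Z$ is a constant and $\kappa^L=O(1)$, so
the reduction is polynomial. Membership in NP was observed above.

For (b), take the constant $\eta=1/p-2$. A polynomial-time algorithm for this $p$
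would decide satisfiability in time $O((mZ\kappa^{m/D+Z+3})^b)$, with $b$
independent of $D$. For any $\varepsilon>0$ and a sufficiently large constant $D$,
this is $O(2^{\varepsilon m})$, which contradicts ETH.
\qed
\end{proof}

\subsection{Algorithms for Symmetric Games}

The interval in Theorem~\ref{t:sym}(b) cannot be enlarged.

\begin{theorem}\label{t:alg}
For symmetric games with $p\le\frac13$ or $p\ge\frac12$, the existence of an
equilibrium can be decided in polynomial time. For each fixed
$p\in(\frac13,\frac12)$, it can be decided in time $n^{O(\log n)}$ times a
polynomial in the input length.
\end{theorem}

\begin{proof}
We first search, for any $p$, for an equilibrium with $T=\{e\}$. Guess $e$, $x_e$,
$y_e$, the largest private cost $C$, and the best gain $G\ge a_e(x_e-1)$ available
to a player whose selfish agent is on $e$. There are polynomially many guesses.
The $n-x_e$ other players have their malicious agents on $e$. So $z=y_e-(n-x_e)$
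players have both agents there. We need $0\le z\le x_e$ and $C\le c''_e$. If $z>0$,
we also need $G=a_e(x_e-1)$ and $a_e(qx_e+py_e)\le C$. The remaining equilibrium
conditions concern one resource $h\ne e$ at a time:
\begin{itemize}
\item $a_hx_h<a_ex_e$, $a_hx_h\le G$ and $C\le c''_h$;
\item if $x_h>0$, then $c_h\le\min\{C,c'_e\}$;
\item if $y_h>0$, then $a_hx_h=G$ and $c_e\le\min\{C,c'_h\}$.
\end{itemize}
A dynamic program over the resources decides whether permitted pairs $(x_h,y_h)$
can be chosen with the right sums.

Now let $|T|\ge2$. Guess $M$ and $C>M$. By Lemma~\ref{l:loads}, this fixes $x$ and
$T$. Check that $\sum_ex_e=n$, that $|T|\ge2$, and that $C\le c''_h$ for
$h\notin T$. It remains to choose $y$ on $T$, with sum $n$, so that (iii) holds and
$c_e\le C\le c''_e=c_e+qa_e$. Raising $y_e$ by one raises $c_e$ by $pa_e$.

\step{Case 1} $p>\frac12$.
There is at most one possible value for each $y_e$. Test (iii) by bipartite
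matching.

\step{Case 2} $p=\frac12$.
Each $I_e$ is a single point, the \emph{level} of $e$. If $y_e$ has two possible
values, then their levels are $C$ and $C-a_e/2$. Such resources with the same
lower level have the same slope, so they are interchangeable. For $e$ at level
$\theta$, condition \eqref{e:hall} reads
\[
 x_e+y_e+\sum_{c_g<\theta}y_g\le\sum_{c_g\le\theta}x_g.
\]
Process the possible levels in increasing order. At each level below $C$, choose
how many of the interchangeable resources stay there, defer the others to level
$C$, and check the inequality. It suffices to remember the sums of $x$ and of $y$
over the levels processed, and the sum of $y$ and the maximum of $x_e+y_e$ over
the deferred resources. This dynamic program has polynomially many states.

\step{Case 3} $p\le\frac13$.
We claim that it suffices to look for $C>M$ and $y$ with
\begin{equation}\label{e:common}
 c_e\le C\le c'_e\quad\text{and}\quad 0\le y_e\le n-x_e\qquad(e\in T).
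\end{equation}
This confines each $y_e$ to an interval, so it is easy to test. It implies
$\Phi(e)=n-y_e\ge x_e$, and so it gives an equilibrium.

Conversely, start from an equilibrium with largest cost $C$. By \eqref{e:hall},
every $g\in T$ has $x_g+y_g\le n$, strictly so if $c'_g<C$. While some $g\in T$ has
$c'_g$ below the current maximum of $c_e$ over $T$, move a malicious agent to $g$
from a resource $e$ attaining this maximum. This is possible because $c_e>M$ and
hence $y_e\ge x_e$. Since $q\ge2p$, the new $c_g$ is at most the old $c'_g$, so the
maximum does not increase. Moreover, the new $c'_e$ is at least the old $c_e$. If
$g$ was not changed before, then the new $c'_g$ equals the original $c''_g\ge C$.
By induction, a resource that has been changed never receives an agent later. So
the process stops and preserves $x_g+y_g\le n$. It yields \eqref{e:common} with
the final maximum in place of $C$.

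\step{Case 4} $\frac13<p<\frac12$.
Consider an equilibrium. For $e\in T$, the interval $I_e$ has length $(q-p)a_e$,
where $M/n\le a_e\le M$, and $0\le C-c_e\le qa_e$. Hence $I_e$ contains $C$ or one
of the points $C-qM(p/q)^i$ with $0\le i=O(\log n)$. For each of these points,
mark the two resources of $T$ with the largest $x_e$ whose intervals contain it,
or all of them if there are fewer. Also mark one resource of $T$ for each
occurring pair $(x_e,y_e)$ with $x_e\le3$. There are at most six such pairs.

Every $g\in T$ has $y_g\ge x_g-2$, since $c''_g>M$ and $p>\frac13$. So an unmarked
$e\in T$ either has the same loads as a marked resource, or its interval meets
those of two marked resources $g,g'$ with $y_g+y_{g'}\ge2x_e-4\ge x_e$. In the
first case, \eqref{e:hall} for $e$ coincides with that for the marked resource.
In the second case, it holds because the second sum in \eqref{e:phi} is
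nonnegative.

The algorithm guesses the $O(\log n)$ marked resources among the at most $n$
members of $T$, together with their loads. For every other $e\in T$ it permits
only those possible values of $y_e$ for which one of the two cases applies. A
dynamic program then keeps track of $\sum_ey_e$ and of $\Phi(g)$ for each marked
$g$. There are $n^{O(\log n)}$ guesses and states.
\qed
\end{proof}

\section{Price of Malice}

We return to arbitrary strategy sets and mixed equilibria. The proof of the
upper bound in \cite{Gai08} drops the malicious load when it estimates the
equilibrium cost from below. We keep this load, and we use that numbers of
players are integers.

\begin{theorem}\label{t:pob}
For games with affine latency functions and a common type probability, and for
every $\Delta\ge0$,
\[
 \PoB(\Delta)=\Delta+2+\frac1{\Delta+2}\qquad\text{and}\qquad
 \PoM(\Delta)=\frac25\Bigl(\Delta+2+\frac1{\Delta+2}\Bigr).
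\]
\end{theorem}

\begin{proof}
Put $\mu=1/(\Delta+3)$ and $\lambda=\Delta+1+2\mu$. We claim that for integers
$x,z\ge0$ and real $0\le\ell\le x+\Delta$,
\begin{equation}\label{e:smooth}
 z(1+\ell)\le\lambda z^2+\mu x\ell.
\end{equation}
This is linear in $\ell$ and holds for $\ell=0$. For $\ell=x+\Delta$ it is
equivalent to
\[
 x^2-\bigl(\Delta(z-1)+3z\bigr)x+(\Delta+1)(\Delta+3)z(z-1)+2z^2\ge0.
\]
The left side is $x^2+\Delta x$ for $z=0$, and $(x-1)(x-2)$ for $z=1$. For $z\ge2$,
its discriminant as a polynomial in $x$ is
\[
 -\Delta^2(z-1)(3z+1)-10\Delta z(z-1)-z(11z-12)<0.
\]
This proves \eqref{e:smooth}.

Let $z_e$ be the load of $e$ in an optimum. In a pure profile, let $x_e$ and $y_e$
count the selfish and malicious agents on $e$, and put
$\ell_e=qx_e+py_e\le x_e+\Delta$. A selfish agent who uses $e$ pays at least
$f_e(\ell_e)$ there. One who deviates to a strategy containing $e$ pays at most
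$f_e(1+\ell_e)$ there. In an equilibrium, no selfish agent gains by deviating to
her strategy in the optimum. By \eqref{e:smooth} and $\lambda\ge1$,
\begin{align*}
 n\cdot\SC\le\mathbb E\sum_ez_ef_e(1+\ell_e)
 &\le\lambda\sum_ez_ef_e(z_e)+\mu\,\mathbb E\sum_ex_ef_e(\ell_e)\\
 &\le\lambda n\cdot\OPT+\mu n\cdot\SC.
\end{align*}
Hence $\PoB(\Delta)\le\lambda/(1-\mu)=\Delta+2+1/(\Delta+2)$.

For $n\ge3$ and $p=\Delta/n<1$, Gairing \cite[Example~1 and the proof of
Theorem~5]{Gai08} gives a game with linear latency functions and an equilibrium
with
\[
 \frac{\SC}{\OPT}=2(1-p)+\frac{(1+(n-1)p)^2}{2+(n-2)p}.
\]
As $n\to\infty$, this tends to $2+(\Delta+1)^2/(\Delta+2)$, which equals the upper
bound. Dividing by $\PoB(0)=\frac52$ gives the Price of Malice.
\qed
\end{proof}

\section{Conclusion and Open Problems}

We have classified the existence problem for singleton games with linear latency
functions by the numbers of strategies per player and players per resource. For
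symmetric games we have classified it by the type probability. We have also
found the exact Price of Malice for a common type probability. Some questions
remain.
\begin{itemize}
\item For fixed $p\in(\frac13,\frac12)$, is the exponent $O(\log n)$ in
Theorem~\ref{t:alg} optimal under ETH?
\item Lemma~\ref{l:loads} uses that the latency functions have no constant terms.
Do the polynomial cases of Theorem~\ref{t:alg} extend to affine latency functions?
\item What is the exact Price of Malice when the type probabilities differ?
\end{itemize}

\end{document}
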